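# Asymptotically optimal injection-metric codes with dimension linear in the packet length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silva and Kschischang showed that the injection distance governs adversarial error correction in noncoherent network coding. They left open how large the codes can be. For a fixed field and distance, we determine the maximum size up to a factor 1+o(1) whenever the number k of packets is at most a certain constant fraction of the packet length n. The codes are explicit, have constant dimension, and meet the packing bound asymptotically. Such a result was known, nonconstructively, for fixed k. For k proportional to n, the known bounds differed by a constant factor.

## 1. Introduction

In the noncoherent model of Silva and Kschischang [1], the source sends a matrix in $\mathbb F_q^{k\times n}$, that is, $k$ packets of length $n$. (They write $n,m$ for our $k,n$.) An adversary multiplies it on the left by a matrix of rank at least $k-\rho$ and adds a matrix of rank at most $\tau$. Their main theorem says that a code corrects all such attacks if and only if the row spaces of its codewords have pairwise *injection distance*

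$$d_I(U,U')=\max\{\dim U,\dim U'\}-\dim(U\cap U')$$

at least $d=2\tau+\rho+1$.

The largest possible number of messages is therefore $M_q(n,k,d)$, the maximum size of a set of subspaces of $\mathbb F_q^n$ of dimension at most $k$ with pairwise injection distance at least $d$. Let $A_q(n,k,d)$ be the corresponding maximum for subspaces of dimension exactly $k$. These are the constant-dimension codes of subspace distance $2d$. The paper [1] finds optimal codes for the coherent model and poses constructions and bounds for the noncoherent model as an open problem.

Throughout, $2\le d\le k$, $\delta=d-1$ and $t=k-\delta$.

### Previous results

A set of $k$-subspaces has distance at least $d$ exactly when no $t$-subspace lies in two of them. This gives the packing bound [2]

$$A_q(n,k,d)\le P_q(n,k,d):=\binom nt_q\Big/\binom kt_q .$$

The following results were known.

- **Lifted MRD codes** [3] have size $q^{t(n-k)}$ for $n\ge2k$. This is asymptotically a fraction $\prod_{i=d}^k(1-q^{-i})$ of the packing bound, about $0.5776$ for $q=d=2$ and large $k$.
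- **The multilevel construction** of Etzion and Silberstein [4] raises this fraction to about $0.625$ at $k=30$ (see [7]). Later constructions and the remaining constant-factor gap are surveyed in [5, 6].
- **For fixed $q,k,d$**, one has $A_q\sim P_q$ as $n\to\infty$, by Frankl and Rödl [8] and Blackburn and Etzion [7]. Keevash, Sah and Sawhney [9] proved equality for $n\ge n_0(q,k)$ under the necessary divisibility conditions. These proofs are probabilistic. The relative error in [7] is, up to a power of $n$, equal to $q^{-n/(u-1)}$ with $u=\binom kt_q$. This expression can be small only when $k=O(\log n)$.
- **For mixed dimensions** in the injection metric, bounds and constructions appear in [10, 11, 12]. Gadouleau and Yan [11] compare such codes with constant-dimension codes.

Blackburn and Etzion [7] asked for explicit codes approaching the packing bound with $q$ and $d$ fixed. They also asked whether the bound is approached when both $k$ and $n-k$ grow, for example when $k=\lfloor\alpha n\rfloor$. To my knowledge both questions have remained open, the second for every $\alpha\in(0,1)$.

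### New results

**Theorem 1.** For every prime power $q$ and every $d\ge2$ there is a constant $C=C(q,d)\ge 2$ with the following property. If $k\ge d$ and $b\ge d$ are integers and

$$n\ge C\,\bigl(k+q^{6b^2}\bigr),$$

then

$$(1-2q^{-b})\,P_q(n,k,d)\ \le\ A_q(n,k,d)\ \le\ M_q(n,k,d)\ \le\ \frac{P_q(n,k,d)}{1-q^{2k-n-d}} .$$

One may take $C(q,2)=q+5$. In general $C(q,d)=O(q^{5(d-1)})$, with an absolute implied constant. The lower bound comes from an explicit code which, for fixed $q$ and $d$, has a deterministic encoder running in time polynomial in $n$.

Because $C$ does not depend on the accuracy parameter $b$, we obtain exact asymptotics in a linear range.

**Corollary 2.**

(a) Fix $q$ and $d$, and let $k=k(n)\ge d$ satisfy $n-C(q,d)k\to\infty$. Then

$$M_q(n,k,d)\sim A_q(n,k,d)\sim P_q(n,k,d)\sim q^{(n-k)(k-d+1)}\prod_{i=d}^{k}\frac1{1-q^{-i}} .$$

(b) For every $\varepsilon>0$ there is $c(\varepsilon)$ such that, for all $q$, all $2\le d\le k$ and all $n\ge c(\varepsilon)k$,

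$$(1-\varepsilon)P_q(n,k,d)\le A_q(n,k,d)\le M_q(n,k,d)\le(1+\varepsilon)P_q(n,k,d).$$

In these ranges, the number of bits that can be sent without error in one use of the channel of [1] is determined up to an additive $o(1)$. The first question of [7] is answered, and the second is answered affirmatively for $0<\alpha<1/C(q,d)$. For $q=d=2$ this covers every $\alpha<1/7$.

### Method

A lifted MRD code consists of complements of one fixed subspace, so it misses every $t$-space meeting that subspace nontrivially. We let the fixed subspace vary inside a small window $W$. The resulting codes together cover the $t$-spaces almost evenly. We then append coordinates that separate these codes from one another with almost no loss.

The main task is to do this with $O(k)$ extra coordinates, with a constant independent of the size of $W$. A resultant of bounded order identifies the intersection of a $t$-space with $W$. One matrix inversion then gives access to any function of that intersection.

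Several ideas have precedents. Separating overlapping designs by linear algebra is in the spirit of the block spreading of Wilson and Blanchard [13]. Kuzjurin [14] gave explicit near-optimal packings of sets. The calculus in Section 3 is the standard one for state-space realizations [15]. Our use of it was suggested by van Dam's distributed computation with nonlocal boxes [16].

## 2. Preliminaries and the upper bound

Spaces and maps are $\mathbb F_q$-linear unless stated otherwise. Put $\varphi_j=\prod_{i=1}^j(1-q^{-i})$. Then

$$\binom ji_q=q^{i(j-i)}\frac{\varphi_j}{\varphi_i\varphi_{j-i}},\qquad 1-q^{-i}\le\frac{\varphi_j}{\varphi_i}\le1\qquad(j\ge i).\tag{1}$$

In particular,

$$P_q(n,k,d)=q^{t(n-k)}\,\frac{\varphi_\delta}{\varphi_k}\cdot\frac{\varphi_n}{\varphi_{n-t}} .\tag{2}$$

We use three published facts.

**(F1) Lifted MRD codes** [3]. Suppose $Q$ has codimension $k$ in some space and $\dim Q\ge k$. Then there is an explicit set of $q^{t\dim Q}$ complements of $Q$, no two of which share a $t$-subspace. They are the graphs of the maps in a Delsarte–Gabidulin code.

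**(F2) Moore determinants** [17, Lemma 3.51]. If $u_0,\dots,u_{s-1}$ are $\mathbb F_q$-independent elements of a finite extension of $\mathbb F_q$, then $\det(u_l^{q^i})_{0\le i,l<s}\ne0$.

**(F3) Branching programs for the determinant** [18]. There is an explicit acyclic digraph with $O(s^4)$ edges, labelled by constants and by entries of a generic $s\times s$ matrix, with the following property. The determinant equals the sum, over all source-to-sink paths, of the product of the edge labels.

**Proof of the upper bound in Theorem 1.** As in [11], split the code by dimension. Two subspaces of dimension less than $d$ have distance less than $d$, so there is at most one such codeword. Put $P_j=\binom n{j-\delta}_q/\binom j\delta_q$, so that $P_\delta=1$. Then $M_q(n,k,d)\le\sum_{j=\delta}^kP_j$. For $d\le j\le k$ and $n\ge2k$,

$$\frac{P_{j-1}}{P_j}=\frac{q^j-1}{q^{n-j+d}-1}\le q^{2k-n-d}.$$

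Summing the geometric series gives the bound. ∎

### The setting for the construction

Fix $k,b\ge d$, and put

$$\kappa=\min\{k,b\},\qquad w=b+\kappa,\qquad a=b+\delta .$$

Let $V$ have dimension $k+b$, and fix a subspace $W\le V$ of dimension $w$. Define:

- $\mathcal Z$, the set of $b$-subspaces of $W$;
- $\mathcal T$, the set of $t$-subspaces $T\le V$ such that $T\cap Z=0$ for some $Z\in\mathcal Z$;
- $\mathcal I=\{T\cap W:T\in\mathcal T\}$.

Each $T\in\mathcal T$ has codimension $a$ in $V$, and

$$1\le\kappa-\delta\le\dim(T\cap W)\le\kappa .\tag{3}$$

The set $\mathcal I$ is nonempty and invariant under $\mathrm{GL}(W)$, and its members are nonzero proper subspaces of $W$. Hence $2\le|\mathcal I|\le q^{w^2}$.

## 3. Realizations

For a space $E$, write $\mathrm{Hom}_T(V,E)$ for the space of linear maps $V\to E$ that vanish on $T$. For $T\in\mathcal T$ it has dimension $a\dim E$.

**Definition.** Let $f=(f_T)_{T\in\mathcal T}$ be a family of linear maps $Y\to Y'$. A *realization* of $f$ consists of finite-dimensional spaces $E,\Sigma$ and linear maps

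$$H:\mathrm{Hom}(V,E)\to\Sigma,\qquad S:Y\to\Sigma,\qquad O:\mathrm{Hom}(V,E)\to Y',\qquad D:Y\to Y',$$

all independent of $T$, such that for every $T\in\mathcal T$:

1. the restriction $H_T$ of $H$ to $\mathrm{Hom}_T(V,E)$ is a bijection onto $\Sigma$;
2. $f_T=D+OH_T^{-1}S$.

We say that $f$ *has cost $c$* if it has a realization with $\dim E=c$.

**Lemma 3.**

(i) A family independent of $T$ has cost $0$.

(ii) If two families have costs $c_1$ and $c_2$, then their direct sum, composition and sum, when defined, have cost $c_1+c_2$.

(iii) If $f$ has cost $c$ and every $f_T$ is invertible, then $(f_T^{-1})$ has cost $c$.

*Proof.* (i) Take $E=\Sigma=0$.

(ii) For a direct sum, take the direct sum of the realizations. For family 1 followed by family 2, take $E=E_1\oplus E_2$ and

$$H(X_1,X_2)=(H_1X_1,\ H_2X_2-S_2O_1X_1),\qquad Su=(S_1u,\ S_2D_1u),$$

$$O(X_1,X_2)=D_2O_1X_1+O_2X_2,\qquad D=D_2D_1 .$$

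Each $H_T$ is block triangular with bijective diagonal blocks. Solving $H_TX=Su$ one block at a time gives the composition. A sum is a direct sum composed with fixed maps.

(iii) Fix $T_0\in\mathcal T$. Replacing $O$ by $O-OH_{T_0}^{-1}H$ and $D$ by $f_{T_0}$ leaves every $f_T$ unchanged. So we may assume that $D$ is invertible. Put $H'=H+SD^{-1}O$.

Suppose that $X\in\mathrm{Hom}_T(V,E)$ and $H'X=0$. With $u=-D^{-1}OX$ we have $HX=Su$, so $f_Tu=Du+OX=0$. Hence $u=0$, and then $X=0$. Thus $H'_T$ is injective, and it is bijective by dimension.

Given $u'\in Y'$, set $X=(H'_T)^{-1}SD^{-1}u'$ and $u=D^{-1}(u'-OX)$. Then $HX=Su$, so $f_Tu=u'$. Therefore

$$f_T^{-1}=D^{-1}-D^{-1}O\,(H'_T)^{-1}SD^{-1},$$

which is a realization with the same space $E$. ∎

## 4. Functions of $T\cap W$ at linear cost

### 4.1 Fields and coordinates

Put

$$r=wq^a,\qquad m=\Bigl\lceil\frac{k-\kappa}r\Bigr\rceil,\qquad \nu=1+q+\dots+q^{\delta-1},\qquad e=\nu m+q^{w^2}.$$

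Choose finite fields

$$K_0=\mathbb F_{q^w}\ \subset\ K=K_0(\xi)\ \subset\ F=K(\theta),\qquad [K:K_0]=q^a,\qquad[F:K]=e .$$

Then $[K:\mathbb F_q]=r$. Let $N=[F:\mathbb F_q]=re$. Since $a,w\le2b$, $\nu<q^b$ and $b\ge2$,

$$N\le\nu k+r(\nu+q^{w^2})\le\nu k+4b\,q^{4b^2+2b}\le\nu k+q^{6b^2}.\tag{4}$$

Identify $W^*$ with $K_0$. Choose an injective linear map

$$V^*\to K_0\times K^m,\qquad y\mapsto(y_0,y_1,\dots,y_m),$$

in which $y_0=y|_W$. This is possible because the kernel of the restriction to $W$ has dimension $k-\kappa\le rm$. Define linear maps $V^*\to F$ by

$$h(y)=\sum_{j=0}^my_j\theta^j,\qquad g(y)=y_0^{q^\delta},$$

$$(\eta_0,\dots,\eta_{a-1})=\bigl(h,h^q,\dots,h^{q^{\delta-1}},\ g,g^q,\dots,g^{q^{b-1}}\bigr).$$

Powers are taken pointwise, so $\eta_i(y)=y_0^{q^i}$ for $i\ge\delta$. The map $h$ is injective because $e>m$.

For $T\in\mathcal T$, the annihilator $T^\perp\le V^*$ has dimension $a$. Its image in $W^*$ is the annihilator of $T\cap W$. By (3), this image has dimension at least $b$.

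**Lemma 4.** For every $T\in\mathcal T$, the restrictions of $\eta_0,\dots,\eta_{a-1}$ to $T^\perp$ form an $F$-basis of $\mathrm{Hom}_{\mathbb F_q}(T^\perp,F)$.

*Proof.* For $y\ne0$, let $v(y)$ be the least $j$ with $y_j\ne0$. By Gaussian elimination, $T^\perp$ has a basis $y^{(0)},\dots,y^{(a-1)}$ such that, for each $j$, the elements $y_j^{(l)}$ with $v(y^{(l)})=j$ are $\mathbb F_q$-independent. Write $v_l=v(y^{(l)})$, and order the basis so that $v_0\ge\dots\ge v_{a-1}$. At least $b$ of the $v_l$ are zero, so $v_l=0$ for $l\ge\delta$.

Consider the $a\times a$ matrix over $K[x]$ whose $(i,l)$ entry is

$$\sum_{j=0}^m\bigl(y_j^{(l)}\bigr)^{q^i}x^{jq^i}\quad\text{if } i<\delta,\qquad\qquad\bigl(y_0^{(l)}\bigr)^{q^i}\quad\text{if } i\ge\delta.$$

Its determinant $\Delta(x)$ satisfies $\Delta(\theta)=\det(\eta_i(y^{(l)}))$ and $\deg\Delta\le\nu m<e$. It therefore suffices to show that $\Delta$ is not the zero polynomial.

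The $(i,l)$ entry is divisible by $x^{q^iv_l}$. By the rearrangement inequality, every permutation $\pi$ satisfies

$$\sum_iq^iv_{\pi(i)}\ge\omega:=\sum_iq^iv_i,$$

with equality only if $v_{\pi(i)}=v_i$ for all $i$. Let $B_j=\{l:v_l=j\}$. For $j>0$ this set lies in $\{0,\dots,\delta-1\}$. Hence the coefficient of $x^\omega$ in $\Delta$ is

$$\prod_j\det\Bigl(\bigl(y_j^{(l)}\bigr)^{q^i}\Bigr)_{i,l\in B_j}.$$

Each $B_j$ is an interval of integers. So each factor is a power of a Moore determinant of independent elements, and is nonzero by (F2). ∎

**Lemma 5.** Let $\chi:V^*\to F$ be linear, and write $\chi=\sum_ic_i(T)\eta_i$ on $T^\perp$. Then the family

$$F^a\to F,\qquad\sigma\mapsto\sum_ic_i(T)\sigma_i$$

has cost $N$.

*Proof.* Take $E=F$, so that $\mathrm{Hom}(V,E)=V^*\otimes F$ and $\mathrm{Hom}_T(V,E)=T^\perp\otimes F$. Extend $\chi$ and the $\eta_i$ to $F$-linear maps on $V^*\otimes F$. Put

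$$\Sigma=F^a,\qquad H=(\eta_0,\dots,\eta_{a-1}),\qquad S=\mathrm{id},\qquad O=\chi,\qquad D=0 .$$

By Lemma 4, each $H_T$ is bijective. The identity $\chi=\sum_ic_i(T)\eta_i$ holds on $T^\perp\otimes F$, so $OH_T^{-1}\sigma=\sum_ic_i(T)\sigma_i$. ∎

### 4.2 A field element that identifies $T\cap W$

Define

$$\Lambda_T(x)=\prod_{y\in T^\perp}(x-g(y))\in K_0[x],\qquad\mu(T)=\Lambda_T(\xi)\in K .$$

**Lemma 6.** For $T,T'\in\mathcal T$, we have $\mu(T)=\mu(T')$ if and only if $T\cap W=T'\cap W$.

*Proof.* The polynomials $\Lambda_T$ and $\Lambda_{T'}$ are monic of degree $q^a=[K_0(\xi):K_0]$. Their difference has smaller degree, so they agree at $\xi$ only if they are equal.

The roots of $\Lambda_T$ are the elements of $g(T^\perp)$, all with the same multiplicity. So $\Lambda_T$ and $g(T^\perp)$ determine each other. Finally, $g(T^\perp)$ is the image of the annihilator of $T\cap W$ in $W^*=K_0$ under the bijection $u\mapsto u^{q^\delta}$. ∎

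We next express $\mu(T)$ as a determinant whose order does not depend on $b$ or $k$. Expand $-h^{q^\delta}$ and $-g^{q^b}$ in the basis of Lemma 4. This gives polynomials

$$\Phi_T(z,x)=z^{q^\delta}+\sum_{i<\delta}\alpha_iz^{q^i}+\sum_{j<b}\beta_jx^{q^j},$$

$$\Psi_T(z,x)=x^{q^b}+\sum_{i<\delta}\alpha'_iz^{q^i}+\sum_{j<b}\beta'_jx^{q^j},$$

with coefficients in $F$ depending on $T$. Both vanish at $(h(y),g(y))$ for every $y\in T^\perp$.

**Lemma 7.** $\operatorname{Res}_z(\Phi_T,\Psi_T)=\Lambda_T(x)$.

*Proof.* Since $\Phi_T$ is monic in $z$, the ring $F[z,x]/(\Phi_T)$ is a free $F[x]$-module with basis $z^i$, $0\le i<q^\delta$. The resultant is the determinant of multiplication by $\Psi_T$ on this module. Write the matrix of that map as $x^{q^b}\mathrm{Id}+G(x)$.

Give $z$ weight $q^b$ and $x$ weight $q^\delta$. The monomials $z^{q^\delta}$ and $x^{q^b}$ have weight $q^a$, and all other monomials of $\Phi_T$ and $\Psi_T$ have smaller weight. Reduction modulo $\Phi_T$ therefore does not increase weight. It follows that

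$$q^\delta\deg G_{ij}<q^a+(j-i)q^b .$$

The terms $(j-i)q^b$ sum to zero along any permutation. So every term of the determinant that uses an entry of $G$ has degree less than $q^a$. Hence the resultant is monic of degree $q^a$.

By the Smith normal form, the cokernel $F[z,x]/(\Phi_T,\Psi_T)$ has $F$-dimension $q^a$, and the resultant is the characteristic polynomial of multiplication by $x$ on it.

The $q^a$ points $(h(y),g(y))$, $y\in T^\perp$, are distinct because $h$ is injective. Evaluation at these points maps the cokernel onto the algebra of all functions $T^\perp\to F$. The dimensions agree, so this map is an isomorphism. The characteristic polynomial of $x$ is thus $\prod_y(x-g(y))$. ∎

**Lemma 8.** The family $F\to F$, $u\mapsto\mu(T)u$, has cost $\gamma N$, where $\gamma$ depends only on $q$ and $\delta$. One may take $\gamma=O(q^{4\delta})$ in general, and $\gamma=q+3$ when $\delta=1$.

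*Proof.* View $\Phi_T(z,\xi)$ and $\Psi_T(z,\xi)$ as polynomials in $z$. Each of their coefficients is a constant plus a fixed $F$-linear combination of the $\alpha_i,\beta_j$, or of the $\alpha'_i,\beta'_j$. By Lemmas 5 and 3, multiplication by such a coefficient has cost $N$.

By Lemma 7, $\mu(T)$ is the Sylvester determinant of these two polynomials, which has order $q^\delta+q^{\delta-1}$. This remains true when $\alpha'_{\delta-1}=0$, because $\Phi_T$ is monic.

Take the digraph of (F3) for this determinant, place $u$ at its source, and process the vertices in topological order. Each edge multiplies a value by its label, and each vertex adds the values arriving at it. The sink receives $\mu(T)u$. Copying, retaining and adding values, and multiplying them by constants, all have cost $0$. Each edge labelled by a matrix entry has cost $N$. Lemma 3(ii) gives $\gamma=O(q^{4\delta})$.

Now let $\delta=1$. Write $\Phi_T(z,\xi)=z^q+\alpha z+\lambda$ and $\Psi_T(z,\xi)=\alpha'z+\lambda'$. Their resultant is

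$$\mu(T)=(\lambda')^q+\alpha(\alpha')^{q-1}\lambda'-\lambda(\alpha')^q .$$

The costs are as follows.

- The map $u\mapsto u_1=(\alpha')^{q-1}\lambda'u$ has cost $qN$.
- The maps $u\mapsto u_2=(\alpha')^qu$ and $u\mapsto(\lambda')^qu$ have cost $N$ each. Indeed, $c^qu=(cu^{1/q})^q$, and the Frobenius map is a fixed $\mathbb F_q$-linear bijection of $F$.
- The map $(u_1,u_2)\mapsto\alpha u_1-\lambda u_2$ has cost $N$, by a single application of Lemma 5.

The total is $(q+3)N$. ∎

Since $\mu(T)$ lies in the subfield $K$, one multiplication on $F$ performs $e$ multiplications on $K$ in parallel. An inversion chains them together at no further cost.

**Proposition 9.** Let $K[x]_{<e}$ be the space of polynomials over $K$ of degree less than $e$. The family

$$K[x]_{<e}\to K,\qquad p\mapsto p(\mu(T))$$

has cost $\gamma N$.

*Proof.* Identify $K[x]_{<e}$ with $F$ as $K$-vector spaces. By Lemma 8, scalar multiplication by $\mu(T)$ on $K[x]_{<e}$ has cost $\gamma N$.

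Let $J$ be the nilpotent $K$-linear map $p\mapsto(p-p(0))/x$. The family $\mathrm{id}-\mu(T)J$ has cost $\gamma N$, and each of its members is invertible. By Lemma 3(iii), the family of inverses $\sum_{i<e}\mu(T)^iJ^i$ also has cost $\gamma N$. The constant coefficient of $\sum_{i<e}\mu(T)^iJ^ip$ is $p(\mu(T))$. ∎

## 5. The code

### 5.1 Separating sets of linear maps

Fix a realization $(E,\Sigma,H,S,O,D)$ of the family in Proposition 9, with $\dim E=\gamma N$. For $p\in K[x]_{<e}$, define

$$\mathcal X_p=\{X\in\mathrm{Hom}(V,E):\ HX=Sp,\ \ OX=-Dp\}.$$

**Lemma 10.**

(a) $|\mathcal X_p|=q^{t\dim E}/|K|$ for every $p$.

(b) Suppose $X\in\mathcal X_p$ and $X'\in\mathcal X_{p'}$ agree on some $T\in\mathcal T$. Then $p(\mu(T))=p'(\mu(T))$. If moreover $p=p'$, then $X=X'$.

*Proof.* (a) Since $|\mathcal I|\ge2$, Lemma 6 gives $T,T'\in\mathcal T$ with $\mu(T)\ne\mu(T')$. For $c\in K$, the map

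$$X=H_T^{-1}S(cx)-H_{T'}^{-1}S(cx)$$

satisfies $HX=0$ and $OX=c(\mu(T)-\mu(T'))$. Hence $O$ maps $\ker H$ onto $K$. As $H$ is onto $\Sigma$, the pair $(H,O)$ is onto $\Sigma\times K$. Since $\dim\Sigma=a\dim E$, each fibre has size

$$q^{(k+b-a)\dim E}/|K|=q^{t\dim E}/|K| .$$

(b) We have $X-X'\in\mathrm{Hom}_T(V,E)$ and $H(X-X')=S(p-p')$. So $X-X'=H_T^{-1}S(p-p')$, which is zero if $p=p'$. In general,

$$(p-p')(\mu(T))=D(p-p')+O(X-X')=0 .\qquad∎$$

### 5.2 Labels

The number of $Z\in\mathcal Z$ that meet a given $(\kappa-\delta)$-subspace of $W$ trivially is

$$R=q^{b(\kappa-\delta)}\binom ab_q .$$

To see this, choose the image of $Z$ in the $a$-dimensional quotient and then choose a lift. By (3), each $I\in\mathcal I$ meets at most $R$ members of $\mathcal Z$ trivially. Also $R\le|\mathcal Z|\le q^{wb}$ and $|K|=q^{wq^a}\ge q^{w(b+1)}$, so

$$R/|K|\le q^{-w}\le q^{-a}.\tag{5}$$

Put $L=\lfloor|K|/R\rfloor$. A *label* is a pair $\ell=(Z,j)$ with $Z\in\mathcal Z$ and $0\le j<L$.

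Number the elements of $K$ starting from $0$. For each $I\in\mathcal I$, list the members of $\mathcal Z$ that meet $I$ trivially as $Z_0,Z_1,\dots$. Let $\iota_I(Z_i,j)$ be the element of $K$ numbered $iL+j$, and set $\iota_I=0$ on all other labels. Then

$$\iota_I\text{ is injective on the labels }(Z,j)\text{ with }Z\cap I=0 .\tag{6}$$

By Lemma 6, the values of $\mu$ correspond bijectively to the members of $\mathcal I$, and $|\mathcal I|\le e$. Lagrange interpolation therefore gives, for each label $\ell$, a polynomial $p_\ell\in K[x]_{<e}$ with

$$p_\ell(\mu(T))=\iota_{T\cap W}(\ell)\qquad\text{for all }T\in\mathcal T .\tag{7}$$

### 5.3 Proof of the lower bound in Theorem 1

Set $C=2+\gamma\nu$. By Lemma 8, this is $q+5$ when $d=2$ and $O(q^{5\delta})$ in general.

Suppose $n\ge C(k+q^{6b^2})$. By (4), $n-\gamma N\ge2k+b$. So we can write

$$\mathbb F_q^n=V\oplus E'\oplus E,\qquad\dim E'\ge k .$$

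For each $Z\in\mathcal Z$, the subspace $Z\oplus E'$ has codimension $k$ in $V\oplus E'$. Let $\mathcal L_Z$ be the set of $q^{t(b+\dim E')}$ complements of it given by (F1).

For every label $\ell=(Z,j)$, every $U\in\mathcal L_Z$ and every $X\in\mathcal X_{p_\ell}$, define the $k$-subspace

$$\Gamma(\ell,U,X)=\{(v,v',Xv):(v,v')\in U\}\ \le\ V\oplus E'\oplus E .$$

Let $\mathcal C$ be the set of all these subspaces.

**Distance.** Suppose that $\Gamma(\ell,U,X)$ and $\Gamma(\ell',U',X')$ share a $t$-subspace $\widetilde T$, where $\ell=(Z,j)$ and $\ell'=(Z',j')$. Let $T$ be the projection of $\widetilde T$ to $V$.

Since $U\cap(Z\oplus E')=0$, the projection of $\Gamma(\ell,U,X)$ to $V$ is injective, and its image meets $Z$ trivially. The same holds for the second codeword and $Z'$. Hence $\dim T=t$ and $T\cap Z=T\cap Z'=0$. In particular, $T\in\mathcal T$.

The maps $X$ and $X'$ agree on $T$, since both give the $E$-coordinate on $\widetilde T$. By Lemma 10(b) and (7),

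$$\iota_{T\cap W}(\ell)=\iota_{T\cap W}(\ell').$$

By (6), $\ell=\ell'$. Lemma 10(b) then gives $X=X'$. Finally, the projection of $\widetilde T$ to $V\oplus E'$ is a $t$-subspace of both $U$ and $U'$. Both belong to $\mathcal L_Z$, so $U=U'$.

Thus distinct triples give distinct codewords, at injection distance at least $d$.

**Size.** We have $b+\dim E'+\dim E=n-k$. By Lemma 10(a),

$$|\mathcal C|=\binom wb_q\frac L{|K|}\,q^{t(n-k)}\ \ge\ q^{t(n-k)}\,\frac{\binom wb_q}R\Bigl(1-\frac R{|K|}\Bigr).$$

By (1), $\binom wb_q/R=\varphi_w\varphi_\delta/(\varphi_\kappa\varphi_a)$. Dividing by (2) gives

$$\frac{|\mathcal C|}{P_q(n,k,d)}\ \ge\ \frac{\varphi_w}{\varphi_a}\cdot\frac{\varphi_k}{\varphi_\kappa}\cdot\Bigl(1-\frac R{|K|}\Bigr).$$

The first and third factors are at least $1-q^{-a}$, by (1) and (5). The second equals $1$ if $k\le b$ and is at least $1-q^{-b}$ otherwise. Since $a\ge b+1$, the product is at least

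$$1-2q^{-a}-q^{-b}\ge1-2q^{-b}.$$

**Encoding.** Fix $q$ and $d$. Since $q^{6b^2}\le n$, the subspaces of $W$ can be listed in time polynomial in $n$. The fields have degree at most $n$ over $\mathbb F_q$, so they can be constructed deterministically in polynomial time [19]. Each value of $\mu$ is a product of $q^a\le n$ factors. The maps $H,S,O,D$ come from the formulas of Sections 3 and 4, by linear algebra on matrices of polynomial size.

A message consists of a label $\ell$, a coefficient vector for the Delsarte–Gabidulin code, and a coordinate vector for the affine space $\mathcal X_{p_\ell}$. Encoding it requires one interpolation and linear algebra.

This completes the proof of Theorem 1. ∎

## 6. Proof of Corollary 2

(a) Take the largest $b$ with $q^{6b^2}\le(n-Ck)/C$. Then $b\to\infty$ and $n-2k\to\infty$, so Theorem 1 gives $M_q\sim A_q\sim P_q$. The last expression follows from (2), because $\varphi_n/\varphi_{n-t}\to1$.

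(b) Let $c\ge2$ and $n\ge ck$. The upper bound of Section 2 applies, and $q^{2k-n-d}\le2^{-c}$. This gives $M_q\le(1+\varepsilon)P_q$ once $c$ is large.

By (F1), (1) and (2), we have $A_q\ge(1-q^{-(d-1)})P_q$. This proves the lower bound except for the finitely many pairs $(q,d)$ with $q^{d-1}<1/\varepsilon$. For each such pair, choose $b\ge d$ with $2q^{-b}\le\varepsilon$. Theorem 1 applies as soon as $c\ge C(q,d)(1+q^{6b^2})$. Take $c(\varepsilon)$ large enough to meet these finitely many requirements. ∎

## 7. What remains open

The results do not cover $2k\le n\le C(q,d)k$. In particular, they do not determine the size of injection-metric codes with no restriction on dimension.

For $k=\lfloor\alpha n\rfloor$ with $\alpha<1/C$, the relative error proved here is $\exp(-\Omega(\sqrt{\log n}))$. For fixed $k$, the nonconstructive error term of [7] is smaller.

We have given an efficient encoder, but not an efficient decoder for injected errors.
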